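# The distance function to almost every projective image of a closed set is Morse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnal, Cohen-Steiner and Divol proved that the distance function to a generic compact $C^2$ submanifold of $\mathbb R^D$ has finitely many critical points, all nondegenerate. There "generic" means open and dense in the space of all embeddings. We remove the smoothness and manifold hypotheses, and replace the space of embeddings by a finite-dimensional group. For every closed set, almost every projective image has only nondegenerate critical points, and its distance function is a topological Morse function. The affine group does not suffice. We also find the sharp order of the expected number of critical points after a small random projective perturbation.

## 1. Introduction

Let $D\ge2$ and let $S\subset\mathbb R^D$ be closed and nonempty. Write $d=d_S$ for the distance to $S$, and $\pi(z)$ for the set of points of $S$ nearest to $z$. For $z\notin S$, the norm of Lieutier's generalized gradient [Li] is
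$$|\nabla d(z)|=\operatorname{dist}(z,\operatorname{conv}\pi(z))/d(z).$$
The point $z$ is *critical* if $z\in\operatorname{conv}\pi(z)$. Let $Z(S)$ be the set of critical points, with $Z(\emptyset)=\emptyset$. The following conditions come from [ACD].

* **(P1)** For each $z_0\in Z(S)$, the set $\pi(z_0)$ is affinely independent, and $z_0$ is in the relative interior of its convex hull.
* **(P2)** $Z(S)$ is finite.
* **(P3)** For each $z_0\in Z(S)$ and $x_0\in\pi(z_0)$ there is $\alpha>0$ such that $|x-z_0|^2\ge d(z_0)^2+\alpha|x-x_0|^2$ for all $x\in S$ near $x_0$.
* **(P4)** There are $C,\mu_0>0$ such that $\operatorname{dist}(z,Z(S))\le C|\nabla d(z)|$ whenever $z\notin S$ and $|\nabla d(z)|<\mu_0$.

### Previous results

The main theorem of [ACD] concerns a compact $C^k$ manifold, $k\ge2$. It states that the embeddings whose image satisfies (P1)–(P4) are $C^k$-dense and $C^2$-open. For these embeddings, $d$ is a topological Morse function off $S$. Earlier, Yomdin [Yo] proved the generic affine independence of $\pi(z)$, and Song, Yim and Monod [SYM] proved the generic Morse property for surfaces in $\mathbb R^3$.

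In the algebraic setting, generic non-quadratic complete intersections have finitely many critical points [DEEGH]. Guidolin, Lerario, Ren and Scolamiero [GLRS] prove nondegeneracy for generic hypersurfaces of degree at least $4$, and leave complete intersections to future work. All of these results concern smooth sets.

Arnal [Ar] proved the topological Morse property for finite sets. Fu [Fu] proved that compact semialgebraic sets have finitely many critical *values*. General sets can behave much worse: Ferry [Fer] constructed a closed subset of $\mathbb R^4$ for which a whole interval of level sets of $d$ fail to be manifolds.

### New results

**Definition.** A point $z_0\in Z(S)$ is *nondegenerate* if (P1) and (P3) hold at $z_0$, and there is a linear map $B:\mathbb R^D\to\mathbb R^D$ such that
$$z-z_0=B(z-y)+o(|z-y|)\quad\text{as }(z,y)\to(z_0,z_0)\text{ with }y\in\operatorname{conv}\pi(z).\tag{H}$$

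Condition (H) strengthens the local form of (P4), with $B$ playing the role of the inverse Hessian of $d^2/2$. Taking $y=z$ shows that nondegenerate critical points are isolated in $Z(S)$.

Put $n=D+1$ and $\hat x=(x,1)$. We embed $\mathbb R^D$ in $\mathbb{RP}^D$ by $x\mapsto[\hat x]$. The group $GL_n=GL_n(\mathbb R)$ acts on $\mathbb{RP}^D$ and carries Lebesgue measure.

**Theorem A.** *Let $X\subset\mathbb{RP}^D$ be any closed set. For almost every $g\in GL_n$, every critical point of $gX\cap\mathbb R^D$ is nondegenerate.*

**Theorem B.** *Let $S\subset\mathbb R^D$ be closed, and let $z_0\in Z(S)$ be nondegenerate. Then $B$ is symmetric. In suitable topological coordinates centred at $z_0$,*
$$d=d(z_0)-t_1^2-\dots-t_\iota^2+t_{\iota+1}^2+\dots+t_D^2,$$
*where $\iota$ is $\#\pi(z_0)-1$ plus the number of negative eigenvalues of $B$. Near a noncritical point outside $S$, the function $d$ is one coordinate of a topological chart. Hence, in Theorem A, the distance function is a topological Morse function off $gX\cap\mathbb R^D$.*

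For compact $S\subset\mathbb R^D$, call $g$ *admissible* if $gS\subset\mathbb R^D$. Every $g$ near the identity is admissible.

**Corollary 1.** *Let $S\subset\mathbb R^D$ be compact and nonempty. The following hold for almost every admissible $g$.*

1. *The set $gS$ satisfies (P1) and (P3). For each $r>0$, it has finitely many critical points in $\{d\ge r\}$, and (P4) holds for $z$ in that region.*
2. *If $S$ has positive reach or is a $C^1$ submanifold, then $gS$ satisfies (P1)–(P4).*

Thus for **every** $C^k$ embedding $i$ of a compact manifold, $1\le k\le\infty$, the image of $g\circ i$ satisfies (P1)–(P4) for almost every admissible $g$. Letting $g\to I$ recovers the density theorem of [ACD]. For $k\geq2$, the bad embeddings form a closed set by [ACD], and we now know that this set meets every projective orbit in a null set. We make no openness claim for nonsmooth sets.

**Corollary 2.**

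1. *If $X$ is closed and semialgebraic, the exceptional $g$ in Theorem A lie in a proper algebraic subset. For all other $g$ there are finitely many critical points.*
2. *Fix any degrees $d_1,\dots,d_c\ge1$. For real polynomials $(f_1,\dots,f_c)$ with $\deg f_j\le d_j$, outside a proper algebraic subset, the common real zero set has finitely many critical points, all nondegenerate.*

For the quantitative result, let $\mathcal G_\sigma=\{g:\|g-I\|\le\sigma\}$, using the Frobenius norm. Let $\mathcal N(S,r)$ be the least number of balls of radius $r$ centred on $S$ that cover $S$.

**Theorem C.** *There are $\sigma_0,c,C,C'>0$, depending only on $D$, with the following property. Let $0<\sigma\le\sigma_0$ and $0<r\le1$, and let $g$ be uniform in $\mathcal G_\sigma$. Every nonempty compact subset $S$ of the closed unit ball satisfies*
$$\mathbb E\,\#\{z\in Z(gS):d_{gS}(z)\ge r\}\le C\,\mathcal N(S,r)(\sigma r)^{1-D}\le C'\sigma^{1-D}r^{1-2D}.$$
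*Conversely, if $r\le1/8$, there is a finite subset $S$ of the unit ball for which this count is at least $c\,\sigma^{1-D}r^{1-2D}$ for every $g\in\mathcal G_\sigma$.*

**Limits of the statements.** The affine group cannot replace the projective group, even for $C^\infty$ hypersurfaces. Take a smooth convex hypersurface containing two large flat discs at heights $\pm1$, one directly above the other. Their images under an affine map near the identity are still parallel, so an open piece of the hyperplane midway between them consists of critical points. The Möbius group also fails, since it preserves round spheres. Finally, the restriction $d\ge r$ in Corollary 1(1) is necessary. The offsets of a Cantor set have unboundedly many components, so every Cantor set has infinitely many critical values.

**Method.** We encode an empty ball, together with weights on its contact points, as a complementary pair in two dual convex cones. This is a projective variant of the classical lifting of Delaunay complexes. However rough $X$ is, these pairs form a Lipschitz manifold. Its dimension equals that of a space of Euclidean structures on $\mathbb{RP}^D$, and Sard's theorem holds for Lipschitz maps between equal dimensions.

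Applying Sard's theorem to subdifferential graphs is familiar in optimization; see [DIL] for the semialgebraic case. Apart from standard analysis, our main input is the following theorem of Drusvyatskiy and Lewis. Here $\operatorname{ri}$ denotes relative interior.

**Theorem [DL].** *Let $f$ be a proper closed convex function on a Euclidean space. For almost every $w$, any minimizer $x$ of $f-\langle w,\cdot\rangle$ satisfies $w\in\operatorname{ri}\partial f(x)$.*

## 2. Complementary pairs

Let $V$ be the space of symmetric $n\times n$ matrices with the trace inner product, and put $N=\dim V$. We regard $p\in V$ as the quadratic form $p(\zeta)=\langle p,\zeta\zeta^T\rangle$. The functions $x\mapsto p(\hat x)$ are exactly the polynomials of degree at most two on $\mathbb R^D$.

For closed nonempty $X\subset\mathbb{RP}^D$, define
$$K_X=\operatorname{cone}\{\zeta\zeta^T:[\zeta]\in X\},\qquad P_X=\{p:p(\zeta)\ge0\text{ whenever }[\zeta]\in X\},$$
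$$\Gamma_X=\{(p,m)\in P_X\times K_X:\langle p,m\rangle=0\}.$$
The convex cone $K_X$ is closed, because it is generated by a compact set of matrices of trace one. Hence $K_X$ and $P_X$ are dual to each other.

By Moreau's decomposition [Mo], each $w\in V$ is uniquely of the form
$$w=m(w)-p(w),\qquad (p(w),m(w))\in\Gamma_X.\tag{1}$$
Here $m(w)$ is the projection of $w$ onto $K_X$, and $p(w)$ is the projection of $-w$ onto $P_X$. Both maps are $1$-Lipschitz, so (1) is a bi-Lipschitz parametrization of $\Gamma_X$.

Call $(p,m)\in\Gamma_X$ *strict* if
$$p\in\operatorname{ri}(P_X\cap m^\perp)\quad\text{and}\quad m\in\operatorname{ri}(K_X\cap p^\perp).$$
The pair $(p(w),m(w))$ is strict for almost every $w$. Indeed, apply [DL] to the function equal to $\frac12\|\cdot\|^2$ on $K_X$ and to $+\infty$ elsewhere. Its subdifferential at $m$ is $m-(P_X\cap m^\perp)$, which gives the first condition. Exchanging the cones gives the second.

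Let $\mathcal B$ be the smooth manifold of pairs $(\ell,q)$, where $\ell\in\mathbb R^n\setminus\{0\}$ and $q$ is a quadratic form on $\ell^\perp$. Its dimension is $n+D(D+1)/2=N$. Let $b_0=(e_n,|\cdot|^2)$, where $e_n$ is the last basis vector. For $e\in\mathbb R^n$, define
$$\Phi_e(p,m)=(\ell,\,p|_{\ell^\perp}),\qquad \ell=-pme.$$
Where $pme\ne0$, this is a smooth function of $p$ and the vector $me$.

The group $GL_n$ acts by
$$g\cdot(p,m)=(g^{-T}pg^{-1},gmg^T),\qquad g\cdot(\ell,q)=(g^{-T}\ell,q\circ g^{-1}).$$
It carries $\Gamma_X$ to $\Gamma_{gX}$, preserves strictness, and satisfies
$$\Phi_{g^{-T}e}(g\cdot(p,m))=g\cdot\Phi_e(p,m).\tag{2}$$
The orbit of $b_0$ is the open set where $q$ is positive definite. Therefore $\beta(g)=g^{-1}\cdot b_0$ defines a submersion $\beta:GL_n\to\mathcal B$.

Call $(p_0,m_0)\in\Gamma_X$ *$e$-regular* if it is strict and there is a linear map $L$ such that
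$$(p,m)-(p_0,m_0)=L\Phi_e(p,m)+o(|\Phi_e(p,m)|)\tag{3}$$
as $(p,m)\to(p_0,m_0)$ within $\Gamma_X$. In (3), $\Phi_e$ is read in a chart centred at $\Phi_e(p_0,m_0)$. The condition does not depend on the chart. By (2), $g$ carries $e$-regular pairs to $g^{-T}e$-regular pairs.

**Proposition 3.** *For almost every $g$, there is a dense set of $e\in\mathbb R^n$ such that every point of $\Gamma_{gX}\cap\Phi_e^{-1}(b_0)$ is $e$-regular.*

*Proof.* Fix $e$ and put $\varphi(w)=\Phi_e(p(w),m(w))$. This is a locally Lipschitz map from an open subset of $V$ to the $N$-manifold $\mathcal B$.

The set of $w$ where (1) is not differentiable, or gives a pair that is not strict, is null by Rademacher's theorem and the discussion above. Its image under $\varphi$ is therefore null. By the area formula, the image of the set where $d\varphi$ exists and is singular is also null.

Let $b$ lie outside these two images, and suppose $\varphi(w_0)=b$. In a chart centred at $b$, invertibility of $d\varphi_{w_0}$ gives
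$$w-w_0=(d\varphi_{w_0})^{-1}\varphi(w)+o(|\varphi(w)|)\quad\text{as }w\to w_0.$$
Since (1) is differentiable at $w_0$, this implies (3). So for almost every $b$, every point of $\Gamma_X\cap\Phi_e^{-1}(b)$ is $e$-regular.

Take the union of the exceptional sets over $e\in\mathbb Q^n$. Its preimage under the submersion $\beta$ is null. For $g$ outside this preimage, (2) gives the conclusion with the dense set $g^{-T}\mathbb Q^n$. ∎

## 3. Proof of Theorem A

### Lifting an empty ball

Let $Y\subset\mathbb{RP}^D$ be closed, with $S=Y\cap\mathbb R^D$ nonempty. Let $z\notin S$ and $\rho=d(z)$. The form
$$p_{z,\rho}(x,t)=|x-tz|^2-\rho^2t^2$$
is positive at infinity. It therefore belongs to $P_Y$, and its zero set in $Y$ is $\pi(z)$.

Suppose $\langle e,\hat x\rangle>0$ on $\pi(z)$, and put
$$\psi(x)=\frac{\hat x\hat x^T}{\langle e,\hat x\rangle},\qquad\text{so that}\quad\psi(x)e=\hat x.$$
For a convex combination $y=\sum\lambda_ix_i$ of points of $\pi(z)$, set
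$$m=\rho^{-2}\sum\lambda_i\psi(x_i).\tag{4}$$
Then $(p_{z,\rho},m)\in\Gamma_Y$ and $me=\rho^{-2}\hat y$. With $\xi=z-y$, matrix multiplication gives
$$-p_{z,\rho}me=e_n+\rho^{-2}(\xi,-\langle z,\xi\rangle).\tag{5}$$
Thus $\Phi_e(p_{z,\rho},m)$ is a smooth function of $(z,\rho,\xi)$ alone, and it equals $b_0$ when $\xi=0$.

Now let $Y=gX$, with $g$ as in Proposition 3. Fix $z_0\in Z(S)$ and put $r=d(z_0)$. Choose $e$ in the dense set of the proposition, so close to $e_n$ that $\langle e,\hat x\rangle>0$ on $\overline B(z_0,r+2)$. This ball contains $\pi(z)$ whenever $|z-z_0|\le1$.

Let $p_0=p_{z_0,r}$, and define $m_0$ by (4), using any representation of $z_0$ as a convex combination of points of $\pi(z_0)$. Then $\Phi_e(p_0,m_0)=b_0$, so $(p_0,m_0)$ is $e$-regular.

### Condition (P1)

The face $K_Y\cap p_0^\perp$ is the cone generated by $\psi(\pi(z_0))$. Choose a maximal affinely independent subset $\{x_1,\dots,x_s\}$ of $\pi(z_0)$. Choose affine functions $\theta_i$ on $\mathbb R^D$ with $\theta_i(x_j)=\delta_{ij}$.

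Suppose $\pi(z_0)$ contains another point $x_0$. Then $\hat x_0=\sum c_i\hat x_i$, and at least two coefficients $c_j,c_l$ are nonzero. The matrix
$$\dot m=\psi(x_0)-\sum c_i\psi(x_i)$$
satisfies $\dot me=0$. It is nonzero, because its pairing with the quadratic polynomial $\theta_j\theta_l$ is $c_jc_l/\langle e,\hat x_0\rangle$.

It also lies in the linear span of the face. By strictness, $(p_0,m_0+t\dot m)\in\Gamma_Y$ for all small $t$. But $\Phi_e$ is constant on this segment, which contradicts (3).

Hence $\pi(z_0)=\{x_1,\dots,x_s\}$. The matrices $\psi(x_i)$ are linearly independent, because the vectors $\psi(x_i)e=\hat x_i$ are. Strictness now says that every coefficient in $m_0=r^{-2}\sum\lambda_i\psi(x_i)$ is positive. This proves (P1) at $z_0$.

### Condition (P3)

Let $E=\operatorname{span}\{x_i-z_0\}$. The quadratic polynomial $x\mapsto\operatorname{dist}(x-z_0,E)^2$ defines an element of $P_Y\cap m_0^\perp$. Since $p_0$ is in the relative interior of this cone, we can subtract a small multiple of that element from $p_0$ and stay in the cone. So there is $\varepsilon>0$ with
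$$|x-z_0|^2-r^2\ge\varepsilon\operatorname{dist}(x-z_0,E)^2\qquad(x\in S).\tag{6}$$

Suppose (P3) fails, say at $x_1$. There are then $y_k\in S\setminus\{x_1\}$ such that
$$t_k=|y_k-x_1|\to0,\qquad p_0(\hat y_k)=o(t_k^2),\qquad (y_k-x_1)/t_k\to v.$$
By (6), the unit vector $v$ lies in $E$. Write $(v,0)=\sum c_i\hat x_i$. The $c_i$ sum to zero and are not all zero, so $c_j\ne0$ for some $j\ne1$.

Put $\kappa=\lambda_1/(2r^2)$ and
$$m_k=m_0+\kappa\Big(\psi(y_k)-\psi(x_1)-t_k\sum c_i\psi(x_i)\Big).$$
All $\lambda_i$ are positive, so $m_k\in K_Y$ for large $k$. Moreover $\langle p_0,m_k\rangle=o(t_k^2)$, and
$$m_k=m_0+t_k\dot m+o(t_k),\qquad \dot m=\kappa\Big(d\psi_{x_1}(v)-\sum c_i\psi(x_i)\Big).$$
We have $\dot me=0$. Also $\dot m\ne0$, since its pairing with $\theta_1\theta_j$ is $\kappa c_j/\langle e,\hat x_1\rangle$.

The pair $(p_0,m_k)$ need not lie in $\Gamma_Y$, so we correct it. By (1), there is $(p_k',m_k')\in\Gamma_Y$ with $m_k'-p_k'=m_k-p_0$. Then $m_k'-m_k=p_k'-p_0$, and
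$$\begin{aligned}\|m_k'-m_k\|^2&=\langle m_k'-m_k,\,p_k'-p_0\rangle\\&=\langle m_k,p_0\rangle-\langle m_k',p_0\rangle-\langle m_k,p_k'\rangle\le\langle m_k,p_0\rangle=o(t_k^2).\end{aligned}$$
Consequently
$$(p_k',m_k')=(p_0,m_0)+t_k(0,\dot m)+o(t_k).$$
Since $\dot me=0$, the point $\Phi_e(p_k',m_k')$ is within $o(t_k)$ of $b_0$. Then (3) forces $\dot m=0$, a contradiction.

### Condition (H)

Let $(z,y)\to(z_0,z_0)$ with $y\in\operatorname{conv}\pi(z)$. Put $p=p_{z,d(z)}$ and define $m$ by (4). Then $p\to p_0$, and $m$ stays bounded.

Any limit point $m_\infty$ of $m$ lies in $K_Y\cap p_0^\perp$, so it is a combination of the $\psi(x_i)$. It also satisfies $m_\infty e=r^{-2}\hat z_0$. Independence of the $\hat x_i$ gives $m_\infty=m_0$. Hence $(p,m)\to(p_0,m_0)$, and (3) applies.

By (5), in a chart centred at $b_0$ we have $\Phi_e(p,m)=T\xi+o(|\xi|)$ for a fixed linear map $T$. By (3), $p-p_0$ is a fixed linear function of $\xi$, up to $o(|\xi|)$. The first $D$ entries of the last column of $p-p_0$ form the vector $-(z-z_0)$. This proves (H), and hence Theorem A. ∎

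## 4. Proof of Theorem B

The normal form for minima of smooth functions [GR] does not apply here, because the distances to the separate pieces of $S$ need not be differentiable near $z_0$. We argue directly.

For any nonempty closed set $A$ and any $y\in\operatorname{conv}\pi_A(z)$, expanding squares and averaging gives
$$\tfrac12d_A(z')^2\le\tfrac12d_A(z)^2+\langle z-y,z'-z\rangle+\tfrac12|z'-z|^2.\tag{7}$$
We also use the fact that $\pi$ and $\operatorname{conv}\pi$ are locally bounded and have closed graphs.

**Noncritical points.** Suppose $z_1\notin\operatorname{conv}\pi(z_1)$. By separation, there are a unit vector $u$ and $c>0$ with $\langle z-x,u\rangle\ge c$ for all $z$ near $z_1$ and all $x\in\pi(z)$. Apply (7) with $z'=z-tu$. It shows that $d$ is strictly increasing in the direction $u$ near $z_1$. The map $z\mapsto(\operatorname{pr}_{u^\perp}z,d(z))$ is thus locally injective. It is a chart by invariance of domain.

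Now let $z_0=0$ be a nondegenerate critical point. Put $r=d(0)$, $\pi(0)=\{x_1,\dots,x_s\}$ and $E=\operatorname{span}\{x_i\}$. Write $0=\sum\lambda_ix_i$, with $\lambda_i>0$ and $\sum\lambda_i=1$.

Let $S_i=S\cap\overline B(x_i,\delta)$, where $\delta$ is so small that the inequality in (P3) holds on each $S_i$, with a common $\alpha$. Define
$$F=\tfrac12(d^2-r^2),\qquad F_i=\tfrac12(d_{S_i}^2-r^2).$$
Near $0$ we have $\pi(z)\subset\bigcup S_i$, so $F=\min_iF_i$.

If $x\in\pi_{S_i}(z)$, then $|x-z|\le|x_i-z|$. Hence $\alpha|x-x_i|^2\le|x|^2-r^2\le2\langle z,x-x_i\rangle$, and
$$|x-x_i|\le2|z|/\alpha.\tag{8}$$
By (7) and (8), the function $R_i(z)=F_i(z)+\langle x_i,z\rangle$ has Lipschitz constant $O(\rho)$ on $B(0,\rho)$. Also $R_i(0)=0$.

**Step 1: $B$ is symmetric with kernel $E$.** The function
$$f(z)=\tfrac12(|z|^2-d(z)^2)=\max_{x\in S}\big(\langle z,x\rangle-\tfrac12|x|^2\big)$$
is convex, with $\partial f(z)=\operatorname{conv}\pi(z)$. Its proximal map $J=(I+\partial f)^{-1}$ is everywhere defined, is $1$-Lipschitz, and is the gradient of a $C^1$ function [Mo]. We have $J(0)=0$.

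For small $w$, put $z=J(w)$, $y=w-z\in\operatorname{conv}\pi(z)$ and $\xi=z-y=2J(w)-w$. By (H),
$$w=2z-\xi=(2B-I)\xi+o(|w|).$$
This holds in every direction $w$, so $2B-I$ is onto. Hence $\xi=(2B-I)^{-1}w+o(|w|)$, and $J$ is differentiable at $0$. Its derivative is symmetric, because $J$ is a gradient. It follows that $B$ is symmetric.

Taking $z=0$ and small $y\in E$ in (H) gives $E\subset\ker B$. Conversely, let $Bv=0$ and take $w=tv$ with $t\to0$. Then $\xi=-tv+o(t)$, so $z=o(t)$ and $y=tv+o(t)$. By (8), $\operatorname{dist}(y,E)\le2|z|/\alpha=o(t)$. Thus $v\in E$.

Let $H$ be the inverse of $B$ on $E^\perp$.

**Step 2: splitting off $E$.** Put $G=\sum\lambda_iF_i=\sum\lambda_iR_i$. The map $u\mapsto(\langle u,x_i\rangle)_i$ is an isomorphism from $E$ onto $\{t\in\mathbb R^s:\sum\lambda_it_i=0\}$. We may therefore define $U(z)\in E$ by
$$\langle U(z),x_i\rangle=G(z)-F_i(z)=\langle z,x_i\rangle+G(z)-R_i(z).$$
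The map $\Theta(z)=U(z)+\operatorname{pr}_{E^\perp}z$ fixes $0$. On $B(0,\rho)$ it differs from the identity by a map with Lipschitz constant $O(\rho)$. It thus gives bi-Lipschitz coordinates $(u,v)\in E\oplus E^\perp$ near $0$. In these coordinates,
$$F=\widetilde G(u,v)-h(u),\qquad \widetilde G=G\circ\Theta^{-1},\qquad h(u)=\max_i\langle u,x_i\rangle.$$
By (P1), $h(u)\ge c|u|$ on $E$ for some $c>0$. Work on a product of balls where $\widetilde G$ is $(c/2)$-Lipschitz, and set
$$\gamma(v)=\widetilde G(0,v),\qquad k(u,v)=h(u)+\widetilde G(0,v)-\widetilde G(u,v).$$
The function $k(\cdot,v)$ vanishes at $0$ and is strictly increasing along each ray. Put $u'=\sqrt{k(u,v)}\,u/|u|$, with $u'=0$ when $u=0$. The map $(u,v)\mapsto(u',v)$ is continuous and injective, so it is a change of coordinates. It gives
$$F=\gamma(v)-|u'|^2.\tag{9}$$
If $E^\perp=0$, the next two steps are not needed.

**Step 3: the gradient of $\gamma$.** Let $z(v)=\Theta^{-1}(0,v)$. All the $F_i$ agree at $z(v)$. By (8), $\pi(z(v))$ therefore contains a point within $O(|v|)$ of each $x_i$.

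For small $v$, the projections of these $s$ points to $E$ span a simplex containing $\operatorname{pr}_Ez(v)$. So there is $y\in\operatorname{conv}\pi(z(v))$ with $\xi=z(v)-y\in E^\perp$. By (8), $|\xi|\le|z(v)|+\operatorname{dist}(y,E)=O(|v|)$. Projecting (H) to $E^\perp$ gives $v=B\xi+o(|v|)$, that is,
$$\xi=Hv+o(|v|).$$
Applying (7) to $z(v)$ and $z(v')$ gives
$$\gamma(v')\le\gamma(v)+\langle\xi,v'-v\rangle+O(|v'-v|^2).$$
Thus $\nabla\gamma(v)=\xi$ wherever the Lipschitz function $\gamma$ is differentiable.

Put $Q(v)=\frac12\langle Hv,v\rangle$. We conclude that $\gamma-Q$ vanishes at $0$ and has Lipschitz constant $o(\rho)$ on $B(0,\rho)$.

**Step 4: straightening $\gamma$.** There is $c'>0$ such that, for $|t|\le2$,
$$\frac d{dt}Q(e^{tH}v)=|He^{tH}v|^2\ge c'|v|^2.$$
On the same interval, $t\mapsto(\gamma-Q)(e^{tH}v)$ has Lipschitz constant $o(|v|^2)$. Hence $t\mapsto\gamma(e^{tH}v)$ is strictly increasing on $[-2,2]$ for small $v\neq0$.

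Since $\gamma(v)-Q(v)=o(|v|^2)$, there is a unique $\tau(v)\in(-1,1)$ with $Q(e^{\tau(v)H}v)=\gamma(v)$. By uniqueness, $\tau$ is continuous for $v\ne0$. Put $\Psi(v)=e^{\tau(v)H}v$ and $\Psi(0)=0$. This map is continuous and vanishes only at $0$.

It is also injective. If $\Psi(v)=\Psi(v')\ne0$, then $\gamma(v)=\gamma(v')$ and $v'=e^{tH}v$ with $|t|<2$, which forces $t=0$. So $\Psi$ is a change of coordinates, and $\gamma=Q\circ\Psi$.

By (9), there are now topological coordinates $w$ in which $F$ is a nondegenerate quadratic form. Its index is $\dim E+\operatorname{ind}H=\iota$. Finally,
$$d-r=\chi(F)^2F,\qquad \chi(t)=\big(2/(r+\sqrt{r^2+2t})\big)^{1/2}.$$
The local diffeomorphism $w\mapsto\chi(F(w))w$, followed by a linear map, gives the stated form of $d$. ∎

## 5. Proofs of the corollaries

**Corollary 1.** Take an admissible $g$ for which Theorem A holds, and let $d=d_{gS}$. The set $Z(gS)\cap\{d\ge r\}$ is closed and lies in $\operatorname{conv}(gS)$. Its points are isolated, so it is finite.

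Suppose (P4) fails on $\{d\ge r\}$. There are then points $z_k$ in this region with
$$|\nabla d(z_k)|\to0,\qquad\operatorname{dist}(z_k,Z(gS))>k|\nabla d(z_k)|.$$
They are bounded, since $|\nabla d|\to1$ at infinity. Pass to a subsequence with $z_k\to z_0$.

Choose $y_k\in\operatorname{conv}\pi(z_k)$ with $|z_k-y_k|=d(z_k)|\nabla d(z_k)|$. Then $y_k\to z_0$, so $z_0$ is critical. By (H), $|z_k-z_0|=O(|\nabla d(z_k)|)$, a contradiction. This proves part 1.

For part 2, it suffices to show that $|\nabla d|\ge1/2$ on $\{0<d<r\}$ for some $r>0$. If $S$ has positive reach, so does its image under a smooth diffeomorphism of a neighbourhood [Fed, Theorem 4.19]. Then $|\nabla d|=1$ near $gS$.

If $gS$ is a compact $C^1$ submanifold, there is a nondecreasing function $\omega$, tending to $0$ at $0$, with
$$\operatorname{dist}(x'-x,T_x(gS))\le\omega(|x'-x|)\,|x'-x|\qquad(x,x'\in gS).$$
For $x,x'\in\pi(z)$, the vector $z-x$ is normal at $x$. Writing $d=d(z)$, we get
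$$|x'-x|^2=2\langle z-x,x'-x\rangle\le2d\,\omega(2d)\,|x'-x|.$$
Thus $\operatorname{diam}\pi(z)\le2d\,\omega(2d)$, and $|\nabla d(z)|\ge1-2\omega(2d)$. ∎

**Corollary 2.** Nondegeneracy of all critical points is a first-order condition over the reals. Indeed, (P1) involves at most $D+1$ points, and (H) has the form $\exists B\,\forall\varepsilon\,\exists\delta\,\forall z,y$. By the Tarski–Seidenberg theorem, the exceptional sets in both parts are semialgebraic, and so are the critical sets. A null semialgebraic set lies in a proper algebraic subset, and a discrete semialgebraic set is finite. This proves part 1.

For part 2, it remains to show that the set $\mathcal E$ of exceptional tuples is null. Homogenize $f_j$ to degree $d_j$, so that $GL_n$ acts linearly on tuples. By Theorem A, for each tuple $f$ we have $f\circ g^{-1}\notin\mathcal E$ for almost every $g$. By Fubini's theorem, the set $\{f:f\circ g^{-1}\in\mathcal E\}$ is null for some $g$. The set $\mathcal E$ is its image under a linear isomorphism, so it is null too. ∎

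## 6. Proof of Theorem C

All constants in this section depend only on $D$. The counting functions below are measurable, since they count points in the fibres of compact sets.

For closed $Y\subset\mathbb{RP}^D$, let $\nu(Y)$ be the number of critical points $z$ of $Y\cap\mathbb R^D$ with $|z|\le4$ and $1\le d(z)\le2$. Let $\mathcal H$ be the linear space of matrices
$$h=\begin{pmatrix}A&0\\a^T&c\end{pmatrix},\qquad A\in\mathbb R^{D\times D},$$
and put $\mathcal H_\mu=\mathcal H\cap\mathcal G_\mu$.

**Lemma 4.** *For all sufficiently small $\mu$ and every closed $Y$, the average of $\nu(hY)$ over $h\in\mathcal H_\mu$ is at most $C\mu^{1-D}$.*

*Proof.* Let $h\in\mathcal H_\mu$, and let $z$ be a point counted by $\nu(hY)$, with critical value $\rho$. Lift it by (4), with $y=z$ and $e=h^{-T}e_n$. Then act by $h^{-1}$. By (2) and (5), we obtain $(p,m)\in\Gamma_Y$ with $\Phi_{e_n}(p,m)=\beta(h)$. For fixed $h$, distinct points $z$ give distinct pairs.

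Since $\det p_{z,\rho}=-\rho^2$, these pairs satisfy
$$p=p_{z,\rho}+O(\mu),\qquad\|p\|+\|p^{-1}\|+\|m\|\le C,\qquad\ell:=-pme_n=e_n+O(\mu).\tag{10}$$

*Step 1: as $h$ and $z$ vary, the matrices $p$ are covered by $C\mu^{1-D}$ balls of radius $\mu$.*

Let $d_0$ be the distance to $Y\cap\mathbb R^D$. Both $h$ and $h^{-1}$ move points of $B(0,7)$ by $O(\mu)$, so $\rho=d_0(z)+O(\mu)$. As $d_0$ is $1$-Lipschitz, it suffices to cover the points $z$.

Since $z$ is critical, it has nearest points $x_1,x_2\in hY$ with $\langle x_1-z,x_2-z\rangle\le0$. Their preimages $y_i=h^{-1}x_i$ lie in $Y\cap B(0,7)$ and satisfy
$$|y_1-y_2|\ge1,\qquad|z-y_i|^2\le d_0(z)^2+C\mu.$$
Partition $B(0,7)$ into boundedly many cells of diameter at most $1/4$. Sort the triples $(z,y_1,y_2)$ into classes according to the cells containing $y_1$ and $y_2$.

Fix a class, and let $v$ be the value of $y_1-y_2$ for one of its members. For any two members $(z,y_1,y_2)$ and $(\tilde z,\tilde y_1,\tilde y_2)$,
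$$|z-y_1|^2\le|z-\tilde y_2|^2+C\mu,\qquad|\tilde z-\tilde y_2|^2\le|\tilde z-y_1|^2+C\mu.$$
Adding gives $\langle z-\tilde z,y_1-\tilde y_2\rangle\ge-C\mu$. The same holds with the indices $1$ and $2$ exchanged.

The vectors $y_1-\tilde y_2$ and $y_2-\tilde y_1$ are within $1/2$ of $v$ and $-v$ respectively. Hence $|\langle z-\tilde z,v\rangle|\le\frac12|z-\tilde z|+C\mu$. Since $|v|\ge1$,
$$|z-\tilde z|\le2|\operatorname{pr}_{v^\perp}(z-\tilde z)|+C\mu.$$
A ball of radius $4$ in $v^\perp$ is covered by $C\mu^{1-D}$ balls of radius $\mu$. This proves Step 1.

*Step 2: the pairs with $p$ in one ball of radius $\mu$ contribute at most $C$ to the average.*

Let $\mathcal A\subset\Gamma_Y$ be the closure of this set of pairs. By (10), the vector $me_n=-p^{-1}\ell$ lies in a ball of radius $C\mu$ throughout $\mathcal A$.

Put $N'=D(D+1)/2$, so that $N=n+N'$. Let $\Lambda:V\to V$ multiply the upper-left $D\times D$ block by $\sqrt\mu$ and fix the other entries. It is self-adjoint, so $\Lambda K_Y$ and $\Lambda^{-1}P_Y$ are dual cones. Moreau's decomposition for these cones parametrizes $\Gamma_Y$ by
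$$w=\Lambda m-\Lambda^{-1}p,$$
and both $\Lambda m$ and $\Lambda^{-1}p$ are $1$-Lipschitz in $w$.

Let $W$ be the compact set corresponding to $\mathcal A$. On $W$, the last column of $w$ lies in a ball of radius $C\mu$. Its upper-left block lies in a ball of radius $C\sqrt\mu$. Thus
$$\operatorname{vol}W\le C\mu^{n+N'/2}.\tag{11}$$

We use the following chart near $b_0$. Write $\ell=\ell_n(\alpha,1)$, and represent $q$ by the matrix of $u\mapsto q(u,-\langle\alpha,u\rangle)$. If $p=\begin{pmatrix}p^\circ&\eta\\\eta^T&\kappa\end{pmatrix}$, then the second component of $\Phi_{e_n}(p,m)$ is
$$q=p^\circ-\eta\alpha^T-\alpha\eta^T+\kappa\alpha\alpha^T.$$
As functions of $w$, the matrix $p$ and the vector $me_n$ are $1$-Lipschitz, while $p^\circ$ is $\sqrt\mu$-Lipschitz. Also $|\alpha|\le C\mu$ on $W$.

So, almost everywhere on $W$, we have $\|d\ell\|\le C$, and $dq$ is a linear function of $d\ell$ plus a map of norm at most $C\sqrt\mu$. Row operations remove the first part. The Jacobian of $w\mapsto(\ell,q)$ is therefore at most $C\mu^{N'/2}$. By (11) and the area formula,
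$$\int\#\big(\mathcal A\cap\Phi_{e_n}^{-1}(b)\big)\,db\le C\mu^N.$$

In the same chart, $\beta(h)=((a,c),A^TA)$ for $h\in\mathcal H$. This is a submersion at $I$. Hence the image under $\beta$ of the uniform probability measure on $\mathcal H_\mu$ has density at most $C\mu^{-N}$. This proves Step 2, and the lemma follows. ∎

### The upper bound

For small $\sigma$, every $g\in\mathcal G_\sigma$ is $C\sigma$-close to the identity in $C^2$ on the closed unit ball. In particular $gS\subset B(0,2)$. All critical values are then at most $2$: if $z=\sum\lambda_ix_i$ with $x_i\in\pi(z)$, then $d(z)^2=\sum\lambda_i|x_i-z|^2\le\sum\lambda_i|x_i|^2$.

Fix $0<\rho\le2$, and cover $S$ by $\mathcal N(S,\rho)$ balls of radius $\rho$ centred on $S$. A critical point of $gS$ with value in $[\rho,2\rho]$ is within $4\rho$ of $gx_*$ for one of the centres $x_*$. Fix $x_*$, and write
$$g=\begin{pmatrix}A&b\\a^T&c\end{pmatrix},\qquad\delta_x=\begin{pmatrix}\rho I&x\\0&1\end{pmatrix},\qquad x'=gx_*.$$
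The number of these critical points within $4\rho$ of $x'$ is $\nu(g_*Y)$, where $Y=\delta_{x_*}^{-1}S$ and
$$g_*=\delta_{x'}^{-1}g\,\delta_{x_*}=\begin{pmatrix}A'&0\\\rho a^T&c'\end{pmatrix},\qquad A'=A-x'a^T,\quad c'=c+\langle a,x_*\rangle.$$

The change of variables $g\mapsto(A',x',a,c')$ has the polynomial inverse
$$A=A'+x'a^T,\qquad c=c'-\langle a,x_*\rangle,\qquad b=c'x'-Ax_*,$$
whose Jacobian is bounded. So $(A',x',a,c')$ has density at most $C\sigma^{-n^2}$, supported within $C\sigma$ of $(I,x_*,0,1)$. Integrate out $x'$ and put $a'=\rho a$. We find that $g_*$ lies in the box
$$R=\{\|A'-I\|\le C\sigma,\ |c'-1|\le C\sigma,\ |a'|\le C\sigma\rho\}\subset\mathcal H,$$
with density at most $C/\operatorname{vol}R$.

Cover $R$ by balls of radius $\sigma\rho$, centred in $R$, with total volume at most $C\operatorname{vol}R$. The ball with centre $h_0$ is contained in $\mathcal H_{2\sigma\rho}\,h_0$, which has comparable volume. Applying Lemma 4 to each set $h_0Y$ gives
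$$\mathbb E\,\nu(g_*Y)\le C(\sigma\rho)^{1-D}.$$
Sum over the centres $x_*$, and then over $\rho=2^jr\le2$ with $j\geq0$. Since $D\ge2$ and $\mathcal N(S,\rho)\le\mathcal N(S,r)\le Cr^{-D}$, both upper bounds follow.

### The lower bound

Let $M$ be a large constant, put $\epsilon=M\sigma r^2$, and define
$$S=(\epsilon\mathbb Z^{D-1}\times3r\mathbb Z)\cap\overline B(0,1).$$
Fix $g\in\mathcal G_\sigma$ and $x\in S$ with $|x|\le1/2$. Let $L$ be the derivative at $x$ of the projective map $g$.

In the next horizontal layer of the full lattice above $x$, choose $x'$ minimizing $|L(x'-x)|$. Then $3r\le|x'-x|\le3r(1+C\sigma)\le4r$, so $x'\in S$. Comparing $x'$ with $x'\pm v$, for a horizontal lattice vector $v$, gives
$$|\langle Lv,L(x'-x)\rangle|\le\tfrac12|Lv|^2.\tag{12}$$

We claim that the closed ball with diameter $[gx,gx']$ contains no other point of $gS$. Put $\Delta=gx'-gx=L(x'-x)+O(\sigma r^2)$, so that $2r\le|\Delta|\le4r$.

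A point of $S$ outside the two layers is at distance at least $6r$ from $x$ or from $x'$. Its image therefore lies outside the ball.

Any remaining point is $y=x+v$ or $y=x'+v$, with $v$ horizontal and $\epsilon\le|v|\le2$. Let $u=gy-gx$ in the first case and $u=gy-gx'$ in the second. Then $u=Lv+O(\sigma|v|^2+\sigma r|v|)$. By (12),
$$\langle gy-gx,\,gy-gx'\rangle\ge|u|^2-|\langle u,\Delta\rangle|\ge\tfrac12|Lv|^2-C\sigma|v|^2-C\sigma r^2|v|.$$
Since $\sigma r^2\le|v|/M$, this is positive when $M$ is large and $\sigma_0$ is small. So $gy$ is outside the ball, which proves the claim.

The midpoint of $[gx,gx']$ is therefore a critical point of value at least $r$. Its nearest points are exactly $gx$ and $gx'$, so it determines $x$. There are at least $c\,\epsilon^{1-D}r^{-1}$ choices of $x$, and this is a constant multiple of $\sigma^{1-D}r^{1-2D}$. ∎
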